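# Hamiltonian structures and the Lenard scheme of the two dimensional Volterra chain of arbitrary period

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every period $N\ge3$ we determine all weakly nonlocal recursion, Hamiltonian and symplectic operators of the two dimensional Volterra chain. They are $f(\Re)$, $f(\Re)\mathcal H$ and $\mathcal If(\Re)$, where $f$ is a polynomial, the operators $\Re,\mathcal H,\mathcal I$ have orders $N,N-1,N+1$, and $\mathcal H\mathcal I=\Re^2-4$. Their Lenard scheme produces all local symmetries and conservation laws. For $N=3$ this proves a conjecture of J. P. Wang and corrects her factorisation identity. We also prove that the infinite chain has no non-zero quasi-local Hamiltonian or symplectic operator.

## 1 Introduction

A recursion operator sends symmetries of an evolution equation to symmetries [1], and for a bi-Hamiltonian equation [2] it factorises. For example, the operator $D_x^2+4u+2u_xD_x^{-1}$ of the Korteweg–de Vries equation is the product of the Hamiltonian operator $D_x$ and the symplectic operator $D_x+2uD_x^{-1}+2D_x^{-1}u$. All three are weakly nonlocal [3].

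Wang [4] gave conditions under which a compatible pair of this kind generates a local hierarchy. She applied them to the case $N=3$ of Mikhailov's two dimensional Volterra chain [5],

$$
\begin{aligned}
&\phi_{n,t}=\theta_{n,x}+\theta_n\phi_{n,x}-e^{2\phi_{n-1}}+e^{2\phi_{n+1}},\\
&\theta_{n+1}-\theta_n+\phi_{n+1,x}+\phi_{n,x}=0,
\end{aligned}
\qquad n\in\mathbb Z/N\mathbb Z,\quad \sum_n\phi_n=\sum_n\theta_n=0. \tag{1}
$$

For this period she found a recursion operator $\Re$, a Hamiltonian operator $\mathcal H$ and a symplectic operator $\mathcal I$, and stated that $\mathcal H\mathcal I$ is a multiple of $\Re^2$. She conjectured that $\Re\mathcal H$ is Hamiltonian and compatible with $\mathcal H$. She also announced, without proof, similar operators for all $N$, and asked for the bi-Hamiltonian structure of the infinite chain.

General criteria for nonlocal Lenard schemes have since been obtained by De Sole and Kac [6] and Carpentier [7]. They take the operators as given. For (1) with arbitrary $N$, Darboux transformations [8] and solitons [9] are known, but we know of no proof of a Hamiltonian structure when $N>3$.

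In this paper we settle the three questions about the chain and classify its structures. Functions are assumed analytic at $\phi=0$, with no explicit dependence on $x$ or $t$.

* For every $N\ge3$ we construct $\Re,\mathcal H,\mathcal I$ and show that $\mathcal H\mathcal I=\Re^2-4$. All the operators $\Re^k\mathcal H$, $k\geq 0$, are weakly nonlocal, Hamiltonian and compatible (Theorems 1 and 2).
* These generate all weakly nonlocal structures, and the Lenard scheme gives all local symmetries and conservation laws (Theorems 3 and 4). In particular, (1) has no local Hamiltonian structure. No power of $\Re$, including $\Re^2$, is a product of weakly nonlocal Hamiltonian and symplectic operators of (1).
* The infinite chain has no quasi-local Hamiltonian structure (Theorem 5).

Recursion operators were obtained from multipliers of a Lax pair by Gürses, Karasu and Sokolov [10] and by Demskoi and Sokolov [11]. Wang used the invariant multiplier $\lambda^3+\lambda^{-3}$. We use the anti-invariant multiplier as well, and it gives $\mathcal H$ and $\mathcal I$. Our proof of the Jacobi identity is related to the symplectic forms of Krichever and Phong [12] and to Dirac reduction [13]. The classification uses the symbolic method [14] and three-wave resonances in the manner of Zakharov and Schulman [15].

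## 2 Geometric operators

Let $\mathfrak t$ be the space of traceless diagonal complex $N\times N$ matrices, with the form $(p,q)=\operatorname{tr}pq$. Write $D=D_x$, and let $S$ be the shift of diagonal matrices, $(Sq)_n=q_{n+1}$. Since $1-S$ is invertible on $\mathfrak t$, we can put $\phi=(1-S)u$ with $u\in\mathfrak t$. Then $\theta=(1+S)u_x$, and (1) becomes

$$
u_t=K=\frac{1+S}{1-S}\,u_{xx}+\pi\left(u_x^2-(1+S^{-1})\big(e^{2(1-S)u}-1\big)\right), \tag{2}
$$

where $\pi$ takes the traceless part.

Let $\mathcal A$ be the ring of germs at the origin of analytic functions of finitely many of $u,u_x,u_{xx},\dots$. Its elements are called local. Evolutionary vector fields $P$ and 1-forms $\xi$ are both identified with elements of $\mathfrak t\otimes\mathcal A$. We write $\partial_P$ for the evolutionary derivation, $D_P$ for the Fréchet derivative, $\star$ for the adjoint and $\delta$ for the variational derivative.

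Operators are matrix pseudodifferential operators over $\mathcal A$. An operator is *weakly nonlocal* if it is a differential operator plus a finite sum $\sum P_i\otimes D^{-1}Q_i$, called its tail. The Lie derivatives are

$$
\begin{gathered}
L_PQ=\partial_PQ-D_PQ,\qquad L_P\xi=\partial_P\xi+D_P^\star\xi,\qquad L_PR=\partial_PR-D_PR+RD_P,\\
L_PH=\partial_PH-D_PH-HD_P^\star,\qquad L_PJ=\partial_PJ+D_P^\star J+JD_P .
\end{gathered}\tag{3}
$$

We say that $R,H,J$ are of recursion, Hamiltonian and symplectic *type*. An object is *invariant* if $L_K$ annihilates it. Invariant vector fields and 1-forms are the symmetries and cosymmetries. A weakly nonlocal $R$ is *Nijenhuis* if $L_{RP}R=R\,L_PR$ whenever $RP$ is local.

The words *Hamiltonian* and *symplectic* refer to the non-local Poisson and symplectic structures of [6]. These are anti-symmetric rational operators, that is, ratios of differential operators. A Hamiltonian operator satisfies the Jacobi identity, which is quadratic in the operator. A symplectic operator with symbol $J_{ij}(\alpha)$ satisfies the linear identity

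$$
\sum_{n\ge0}\left(\frac{\partial J_{ki}(\alpha')}{\partial u_{j,n}}\alpha^n-\frac{\partial J_{kj}(\alpha)}{\partial u_{i,n}}\alpha'^{\,n}+(-\alpha-\alpha'-D)^n\frac{\partial J_{ij}(\alpha)}{\partial u_{k,n}}\right)=0. \tag{4}
$$

Here $u_{i,n}=D^nu_i$ for independent coordinates $u_i$, and each homogeneous component in $\alpha,\alpha'$ is read as a rational function. Hamiltonian operators are *compatible* if all their linear combinations are Hamiltonian.

We use two results of De Sole and Kac [6, Theorem 5.1 and Section 6].

**(A)** If $H_0,H_1$ are compatible Hamiltonian operators and $H_0$ is invertible, then the operators $(H_1H_0^{-1})^nH_0$, $n\ge0$, are Hamiltonian and compatible.

**(B)** An invertible anti-symmetric rational operator is symplectic if and only if its inverse is Hamiltonian.

## 3 Construction of the operators

### 3.1 Lax representation and commuting flows

Let $\Delta$ be the cyclic permutation matrix with $\Delta_{n,n+1}=1$, and put

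$$
E=e^u\Delta e^{-u}=e^\phi\Delta,\qquad F=E^T,\qquad U=\lambda E-\lambda^{-1}F,\qquad \nabla=D+\operatorname{ad}U .
$$

Up to $\lambda\mapsto\lambda^{-1}$, the operator $D+U$ is the Lax operator of [4, 9]. We have $E^N=1$, and for diagonal $\zeta$,

$$
[E,\zeta E^{j-1}]=\big((S-1)\zeta\big)E^j. \tag{5}
$$

Let $\mathcal L$ consist of the traceless Laurent polynomials $X=\sum\lambda^jX_j$, where $X_j=\zeta_jE^j$ with $\zeta_j$ diagonal. The degree of $X$ is its highest power of $\lambda$. The involution $X(\lambda)\mapsto-X(\lambda^{-1})^T$ commutes with $\nabla$, and we denote its $\pm1$ eigenspaces by $\mathcal L^\pm$. An element of $\mathcal L^+$ has $X_0=0$ and is determined by the $X_j$ with $j\ge1$. An element of $\mathcal L^-$ is determined by those with $j\ge0$.

Define injective maps $\iota_\pm:\mathfrak t\to\mathcal L^\pm$ by

$$
\iota_+q=D_U[q]=[q,\lambda E+\lambda^{-1}F],\qquad \iota_-q=q .
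$$

Let $\langle X,Y\rangle$ be the coefficient of $\lambda^0$ in $\operatorname{tr}XY$.

The flows come from the Drinfeld–Sokolov dressing [16], which we recall in the form we need. There are unique local $\varphi_j\in\mathfrak t\otimes\mathcal A$ and $h_j\in\mathcal A$ such that

$$
(D+U)\Phi=\Phi L_0,\qquad \Phi=1+\sum_{j\ge1}\varphi_j(\lambda E)^{-j},\qquad L_0=D-u_x+\lambda E+\sum_{j\ge0}h_j(\lambda E)^{-j}.
$$

Indeed, by (5) the coefficient of $\lambda^{-j}$ expresses $(S-1)\varphi_{j+1}-h_j$ through earlier coefficients. Since $L_0$ commutes with $E$, the series $M=\Phi\,\lambda E\,\Phi^{-1}$ satisfies

$$
\nabla M=0,\qquad M^N=\lambda^N,\qquad \operatorname{tr}M^k=0\quad(N\nmid k).
$$

At $u=0$ we have $\Phi=1$ and $M=\lambda\Delta$.

From now on, $k$ and $l$ denote positive integers not divisible by $N$. Let $A_k^+\in\mathcal L^+$ agree with $M^k$ in positive degrees, and let $A_k^-\in\mathcal L^-$ agree with it in non-negative degrees. Comparing degrees in $\nabla A_k^\pm=\nabla(A_k^\pm-M^k)$ gives

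$$
\nabla A_k^+=\iota_+K_k,\qquad \nabla A_k^-=\iota_-\xi_k, \tag{6}
$$

where $K_k=(M^k)_0$ and $\xi_k=-[F,(M^k)_1]-[E,(M^k)_{-1}]$. We also write $K_k^+=K_k$ and $K_k^-=\xi_k$. These formulas, a degree count and $\operatorname{tr}(E^{-1}[q,E])=0$ give

$$
\langle M^k,\iota_+q\rangle=-(\xi_k,q),\qquad \langle M^k,\iota_-q\rangle=(K_k,q),\qquad \langle M^{-k},\iota_\pm q\rangle=0. \tag{7}
$$

**Proposition 1.** *We have $K_1=u_x$, $K_2=K$, $\xi_k=-N\delta h_k$ and $(\xi_l,K_k)\in\operatorname{Im}D$. The vector fields $K_k$ commute.*

**Proof.** The coefficient of $\lambda$ in $\nabla M=0$ gives $M_0=u_x$. Hence $(M^2)_1=\theta E$, and

$$
(\nabla A_2^+)_1=D(\theta E)-[F,E^2]=\big(\theta_x+\theta\phi_x+(S-S^{-1})e^{2\phi}\big)E .
$$

Thus $K_2=K$. By (6) and (7), $(\xi_l,K_k)=-D\langle M^l,A_k^+\rangle$.

Differentiating the dressing relation along a vector field $q$ gives

$$
\Phi^{-1}(\iota_+q)\Phi=[q+\Phi^{-1}\partial_q\Phi,\,L_0]+\sum_j(\partial_qh_j)(\lambda E)^{-j}.
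$$

Pair this with $(\lambda E)^k$. The commutator contributes a total derivative, so $\xi_k=-N\delta h_k$.

Write $\partial_k=\partial_{K_k}$. By (6), the series $W=\partial_kM+[A_k^+,M]$ satisfies $\nabla W=0$. If $W\neq0$, its leading term is $c(\lambda E)^j$ with $c$ scalar, by (5), and so $\operatorname{tr}M^{-j}W\ne0$. But for all $i\ge0$,

$$
(i+1)\operatorname{tr}M^iW=\partial_k\operatorname{tr}M^{i+1}=0 .
$$

As $M^N=\lambda^N$, we conclude that $W=0$. With $C_k=M^k-A_k^+$, this gives

$$
\partial_kA_l^+-\partial_lA_k^++[A_k^+,A_l^+]=\partial_lC_k-\partial_kC_l+[C_k,C_l].
$$

The left side lies in $\mathcal L^+$ and the right side has degree at most $0$, so both vanish. Applying $\nabla$ to the left side gives $[\partial_k,\partial_l]U=0$. ∎

### 3.2 Operators defined by multipliers

We now consider operators on $\mathfrak t$ with values in $\mathcal L^\pm$. These are Laurent polynomials in $\lambda$ with operator coefficients. We write $Y\equiv Y'$ if $Y-Y'=\nabla\circ X$ for such an operator $X$.

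**Lemma 1.**

(a) *If $\nabla\circ X=\iota_\pm T$ for an $\mathcal L^\pm$-valued operator $X$ and a $\lambda$-independent operator $T$, then $X=0$ and $T=0$. If $X\in\mathcal L^\pm$ is local and $\nabla X\in\operatorname{Im}\iota_\pm$, then $X$ is a constant linear combination of the $A_k^\pm$ with $k\le\deg X$.*

(b) *For every $\mathcal L^\pm$-valued differential operator $Y$ there are differential operators $T'$ and $X'$, with $\deg X'<\deg Y$, such that*

$$
Y=\iota_\pm T'+\nabla\circ X'+\frac1N\sum_kA_k^\pm\langle M^{-k},Y\rangle . \tag{8}
$$

*Consequently $Y\equiv\iota_\pm T$ for a unique $\lambda$-independent $T$, namely*

$$
T=T'-\frac1N\sum_kK_k^\pm D^{-1}\langle M^{-k},Y\rangle. \tag{9}
$$

**Proof.** (a) Let $X\ne0$ have degree $m$. The coefficient of $\lambda^{m+1}$ gives $[E,X_m]=0$. Thus $X_m=E^mc$ with $c$ scalar valued, and $N\nmid m$ because $X_m$ is traceless. Pairing the equation with $M^{-m}$ and using (7) gives $Dc=0$. For an operator this forces $c=0$, a contradiction. For a function $c$ is constant, so we subtract $cA_m^\pm$ and repeat.

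(b) Let $Y$ have degree $m\ge1$. Write $Y_m=(c+(S-1)\zeta)E^m$, with $c$ scalar valued and $\zeta$ traceless. If $N\mid m$ then $c=0$; otherwise subtract $A_m^\pm c$ from $Y$.

Next subtract $\nabla\circ Z$, where $Z$ is $\mathcal L^\pm$-valued and its only term of non-negative degree is $\zeta(\lambda E)^{m-1}$. When the sign is $+$ and $m=1$, subtract $-\iota_+\zeta$ instead. By (5), the degree has dropped.

A remainder of degree at most $0$ is zero in $\mathcal L^+$ and lies in the image of $\iota_-$ in $\mathcal L^-$. Hence

$$
Y=\iota_\pm T''+\nabla\circ X''+\sum A_k^\pm c_k
$$

with differential operators $T'',X'',c_k$. Put $g_k=\frac1N\langle M^{-k},X''\rangle$. Since $\langle M^{-k},A_l^\pm\rangle=N\delta_{kl}$, pairing with $M^{-k}$ gives $c_k+Dg_k=\frac1N\langle M^{-k},Y\rangle$. By (6), every scalar valued operator $g$ satisfies

$$
\nabla\circ A_k^\pm g=\iota_\pm K_k^\pm g+A_k^\pm Dg. \tag{10}
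$$

So (8) holds with $X'=X''-\sum A_k^\pm g_k$ and $T'=T''+\sum K_k^\pm g_k$. Taking $g=\frac1ND^{-1}\langle M^{-k},Y\rangle$ in (10) gives (9). ∎

Put

$$
w=\lambda^N+\lambda^{-N},\qquad y=\lambda^N-\lambda^{-N}.
$$

Multiplication by $w$ preserves $\mathcal L^\pm$, and multiplication by $y$ interchanges them. We can therefore define $\Re,\mathcal H,\mathcal I$ by

$$
w\,\iota_+\equiv\iota_+\Re,\qquad y\,\iota_-\equiv\iota_+\mathcal H,\qquad y\,\iota_+\equiv\iota_-\mathcal I. \tag{11}
$$

**Theorem 1.** *For every polynomial $f$, the operators $f(\Re)$, $f(\Re)\mathcal H$ and $\mathcal If(\Re)$ are weakly nonlocal, and*

$$
\mathcal H\mathcal I=\Re^2-4. \tag{12}
$$

*With dots denoting differential operators of lower order,*

$$
\begin{aligned}
\Re&=(1-S)^{-N}D^{N}+\dots+\frac1N\sum_{k=1}^{N-1}K_k\otimes D^{-1}\xi_{N-k},\\
\mathcal H&=(1-S)^{-N}D^{N-1}+\dots-\frac1N\sum_{k=1}^{N-1}K_k\otimes D^{-1}K_{N-k},\\
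\mathcal I&=(1-S)^{-N}D^{N+1}+\dots+\frac1N\sum_{k=1}^{N-1}\xi_k\otimes D^{-1}\xi_{N-k}.
\end{aligned}
$$

*The operator $\Re$ is Nijenhuis, and $L_{K_k}\Re=0$ for all $k$.*

**Proof.** Congruences may be multiplied by $w$ or $y$ and composed with operators on the right. Thus

$$
f(w)\iota_+\equiv\iota_+f(\Re),\qquad f(w)y\,\iota_-\equiv\iota_+f(\Re)\mathcal H,\qquad f(w)y\,\iota_+\equiv\iota_-\mathcal If(\Re). \tag{13}
$$

The left sides do not contain $D$, so (9) proves weak nonlocality. The tails follow from (9), (7) and $M^N=\lambda^N$. Also,

$$
\iota_+\mathcal H\mathcal I\equiv y^2\iota_+=(w^2-4)\iota_+\equiv\iota_+(\Re^2-4),
$$

which proves (12).

To find the leading terms, write

$$
\iota_+(w-\Re)=\nabla\circ X. \tag{14}
$$

By (8) and (10), $\deg X\le N$. Put $X_j=\zeta_jE^j$ for $j\ge1$, and set $\zeta_0=-\Re$. The coefficient of $\lambda^{N+1}$ in (14) gives $\zeta_N=-\mathrm{id}$. The coefficients of $\lambda^j$, for $j=N,\dots,1$, give the explicit recurrence

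$$
(1-S)\zeta_{j-1}=(D+u_x-S^ju_x)\zeta_j+(1+\delta_{j,N-1})\left((S^je^{2\phi})\zeta_{j+1}-S^{-1}(e^{2\phi}\zeta_{j+1})\right).
$$

Its trace expresses $D\operatorname{tr}\zeta_j$ through $\pi\zeta_j$ and $\zeta_{j+1}$, without differentiating them. By descending induction, $\operatorname{tr}\zeta_j$ has order less than $N-j$, and the leading term of $\zeta_j$ is $-(1-S)^{j-N}D^{N-j}$. The case $j=0$ gives the leading term of $\Re$.

Let $\tilde X$ be the $\mathcal L^-$-valued operator with $\tilde X_j=\zeta_jE^j$ for $j\ge0$. By (14), $\nabla\circ\tilde X$ and $y\iota_+$ agree in positive degrees. Comparing them in degree zero gives

$$
\mathcal I=D\Re+2[F,X_1]. \tag{15}
$$

This gives the leading term of $\mathcal I$, and (12) then gives that of $\mathcal H$.

For the last statement, suppose that

$$
w\,\iota_+P=\iota_+Q+\nabla A \tag{16}
$$

with $P$, $Q$ and $A\in\mathcal L^+$ local. Put $\partial=w\partial_P-\partial_Q$, so that $\partial U=\nabla A$. On $\mathcal L^+$-valued operators define

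$$
\mathcal DY=\partial Y+[A,Y]+Y(wD_P-D_Q).
$$

Then $\mathcal D$ commutes with $\nabla$. The Fréchet derivative of $\partial U=\nabla A$ is

$$
\mathcal D\iota_+=\nabla\circ D_A. \tag{17}
$$

Applying $\mathcal D$ to (14), we obtain

$$
0\equiv\iota_+(wL_P\Re-L_Q\Re)\equiv\iota_+(\Re L_P\Re-L_Q\Re).
$$

Hence $L_Q\Re=\Re L_P\Re$ by Lemma 1(a). If $Q=\Re P$ is local, then (16) follows from (8) and (10), so $\Re$ is Nijenhuis. Taking $P=0$, $Q=-K_k$ and $A=A_k^+$ gives $L_{K_k}\Re=0$. ∎

## 4 Hamiltonian and symplectic structures

**Theorem 2.** *For every polynomial $f$, the operator $f(\Re)\mathcal H$ is Hamiltonian and $\mathcal If(\Re)$ is symplectic. Their Lie derivatives along all $K_k$ vanish. In particular, $\mathcal H,\Re\mathcal H,\Re^2\mathcal H,\dots$ are compatible Hamiltonian operators of (1).*

The proof rests on a formula for the resolvent of $\Re$. For a fixed $\lambda\in\mathbb C^*$, regard $\iota_+$ as a map $\mathfrak t\to\mathfrak{sl}_N$ and take adjoints with respect to the trace form. The operators $\nabla$, $w-\Re$ and $\mathcal I$ are invertible, because their leading coefficients are.

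**Lemma 2.** *For every $\lambda\in\mathbb C^*$,*

$$
\Omega:=\iota_+^\star\nabla^{-1}\iota_+=D+\mathcal I\,(w-\Re)^{-1}. \tag{18}
$$

**Proof.** With $X$ as in (14), $\iota_+^\star X$ is the diagonal part of $[\lambda E+\lambda^{-1}F,X]$. Only the powers $\lambda^{\pm N}$ and $\lambda^0$ contribute. Since $X_{-j}=-X_j^T$, we get

$$
\iota_+^\star X=w[E,X_{N-1}]+2[F,X_1].
$$

The coefficient of $\lambda^N$ in (14) gives $[E,X_{N-1}]=-DX_N=D$. By (14) and (15),

$$
\Omega\,(w-\Re)=\iota_+^\star X=D(w-\Re)+\mathcal I. \qquad ∎
$$

**Proof of Theorem 2.** The operator $\Omega$ is the pull-back of a symplectic operator, and so is symplectic (Lemma 5 in the Appendix). The operator $D$ is symplectic too. Since (4) is linear, $\mathcal I(w-\Re)^{-1}$ is symplectic.

By (B), $(w-\Re)\mathcal I^{-1}$ is Hamiltonian for every $w\in\mathbb C$. The Jacobi identity is quadratic, so $\mathcal I^{-1}$ and $\Re\mathcal I^{-1}$ are Hamiltonian and compatible. By (A), $g(\Re)\mathcal I^{-1}$ is Hamiltonian for every polynomial $g$. This covers

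$$
f(\Re)\mathcal H=f(\Re)(\Re^2-4)\mathcal I^{-1}.
$$

Applying (A) with the two operators interchanged shows that $\Re^{-n}\mathcal I^{-1}$ is Hamiltonian for $n\ge0$. By (B), $\mathcal I\Re^n$ is symplectic, and by linearity so is $\mathcal If(\Re)$.

Finally, let $A=A_k^+$. From $\partial_k\nabla=[\nabla,\operatorname{ad}A]$ and (17),

$$
L_{K_k}\Omega=(\mathcal D\iota_+)^\star\nabla^{-1}\iota_++\iota_+^\star\nabla^{-1}\mathcal D\iota_+=\iota_+^\star D_A-D_A^\star\iota_+ .
$$

Thus $\Pi=L_{K_k}(\Omega-D)$ is a Laurent polynomial in $\lambda$, and (18) gives $L_{K_k}\mathcal I=\Pi\,(w-\Re)$. If $\Pi\ne0$, the highest and lowest powers of $\lambda$ on the right differ by at least $2N$. The left side does not depend on $\lambda$, so $\Pi=0$ and $L_{K_k}\mathcal I=0$. The Leibniz rule and (12) give the remaining statements. ∎

## 5 The Lenard scheme and its completeness

**Theorem 3.** *Put $K_j=\xi_j=0$ for $j<0$. With suitable constants of integration,*

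$$
\mathcal IK_k=\xi_{k+N}-\xi_{k-N},\qquad \mathcal H\xi_k=K_{k+N}-K_{k-N},\qquad \Re K_k=K_{k+N}+K_{k-N}.
$$

*Thus the Lenard scheme started from $K_1,\dots,K_{N-1}$ and $\xi_1,\dots,\xi_{N-1}$ stays local, and its terms span all the $K_k$ and $\xi_k$. The conserved densities $h_k$ are in involution for every $f(\Re)\mathcal H$.*

**Proof.** The left sides are local by Proposition 1 and the form of the tails. Put $A_j^\pm=0$ for $j<0$. Since $yM^k=M^{k+N}-M^{k-N}$, the element

$$
Z=yA_k^+-A_{k+N}^-+A_{k-N}^-
$$

of $\mathcal L^-$ has degree at most $N$. By (6),

$$
y\,\iota_+K_k=\iota_-(\xi_{k+N}-\xi_{k-N})+\nabla Z.
$$

By (8) and (10), we also have $y\,\iota_+K_k=\iota_-\mathcal IK_k+\nabla Z'$ with $Z'$ local and $\deg Z'\le N$. Lemma 1(a) shows that the two sides of the first identity differ by a combination of $\xi_1,\dots,\xi_{N-1}$. The constants of integration absorb this difference.

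The other identities follow in the same way from $yA_k^--A_{k+N}^++A_{k-N}^+$ and $wA_k^+-A_{k+N}^+-A_{k-N}^+$.

Likewise, Lemma 1 applied to $f(w)y\,\iota_-\xi_k=\nabla(f(w)yA_k^-)$ shows that $f(\Re)\mathcal H\xi_k$ is a combination of the $K_j$. Its pairing with $\xi_l$ is therefore a total derivative. ∎

In particular $\mathcal IK=-N\delta h_{N+2}$, so (1) is bi-Hamiltonian in the sense of [4] for every $N\ge3$.

### 5.1 Case I: the periodic chain

**Theorem 4.** *Let $N\ge3$.*

1. *The invariant weakly nonlocal operators of recursion, Hamiltonian and symplectic type are exactly $f(\Re)$, $f(\Re)\mathcal H$ and $\mathcal If(\Re)$, where $f$ is a polynomial.*
2. *The $K_k$ form a basis of the local symmetries, and the $\xi_k$ form a basis of the local cosymmetries. Hence the $h_k$ form a basis of the local conserved densities modulo constants and total derivatives.*

The first statement assumes neither anti-symmetry nor the Jacobi identity. To prove the theorem, we introduce symbols and establish two lemmas.

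A *wave* $p=(\kappa,\omega)$ stands for $e^{\kappa x}\operatorname{diag}(\omega^n)$. Its *mode* $\omega$ is an $N$-th root of unity other than $1$. We write $p_1+p_2=(\kappa_1+\kappa_2,\omega_1\omega_2)$ and $-p=(-\kappa,\omega^{-1})$. By (2), the first and second derivatives of $K$ at $u=0$ have symbols

$$
\begin{aligned}
\varpi(p)&=\frac{1+\omega}{1-\omega}\kappa^2+2(\omega-\omega^{-1}),\\
B(p_1,p_2)&=2\kappa_1\kappa_2-4(1+\omega_1^{-1}\omega_2^{-1})(1-\omega_1)(1-\omega_2)\qquad(\omega_1\omega_2\ne1).
\end{aligned}
$$

Consider the part of $D_K$ that is linear in $u$, with $u$ equal to the wave $p_1$. It sends the wave $p_2$ to $p_1+p_2$ with the factor $B(p_1,p_2)$. Its adjoint does so with the factor $B(p_1,-p_1-p_2)$.

Let $T^{(d)}$ be the Taylor component of degree $d$ of an object $T$. Polarise it and evaluate it on $d$ waves, and on a further wave (the *argument*) if $T$ is an operator. The coefficients of the result in the various modes are the *symbols* of $T^{(d)}$. For local objects they are polynomials in the $\kappa$'s. For weakly nonlocal operators they may have denominators, each a sum of $\kappa$'s that includes the $\kappa$ of the argument.

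Count the negative of the output wave as one more wave, so that $\sum\kappa_i=0$. Since $\varpi(-p)=-\varpi(p)$, in all five cases of (3) the Lie derivative along $K^{(1)}$ multiplies a symbol by $\sum_i\varpi(p_i)$.

For distinct non-zero $a,b,c$ with $a^N=b^N=c^N$, put

$$
p_{ab}=\Big((a-a^{-1})-(b-b^{-1}),\ \frac ba\Big),\qquad \beta_{ab}=(a+a^{-1})-(b+b^{-1}).
$$

The first component of $p_{ab}$ is $(a-b)(ab+1)/(ab)$, and $\beta_{ab}=(a-b)(ab-1)/(ab)$. Substitution gives

$$
p_{ab}+p_{bc}=p_{ac},\qquad \varpi(p_{ab})=(a^2-a^{-2})-(b^2-b^{-2}),\qquad B(p_{ab},p_{bc})=2\beta_{ab}\beta_{bc}. \tag{19}
$$

The last identity reduces to $(1+ab)(1+bc)-2b(a+c)=(ab-1)(bc-1)$. Thus $p_{ab},p_{bc},p_{ca}$ are *resonant*: their frequencies $\varpi$ add up to zero. We also have

$$
p_{1/b,\,1/a}=p_{ab},\qquad \beta_{1/b,\,1/a}=-\beta_{ab}. \tag{20}
$$

The *principal part* of $T$ means $T^{(0)}$ for an operator, and $T^{(1)}$ for a vector field or 1-form.

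**Lemma 3.** *Let $T$ be an invariant weakly nonlocal operator, a local symmetry or a local cosymmetry. In the last two cases $T^{(0)}=0$. The principal part of $T$ preserves each mode, and if it vanishes then $T=0$.*

**Proof.** Let $T$ be a symmetry or cosymmetry. Since $\varpi(0,\omega)=2(\omega-\omega^{-1})$, the degree zero part of $L_KT=0$ allows $T^{(0)}\neq0$ only if $N$ is even and $T^{(0)}$ is $s$ times the wave $(0,-1)=p_{-1,1}$.

Evaluate the degree one part on $p_{1,b}$, where $b^N=1$ and $b\ne\pm1$, with output $p_{-1,b}$. By resonance, $T^{(1)}$ drops out. What remains is $s\beta_{-1,1}\beta_{1,b}=0$ for a symmetry, and $s\beta_{1,b}\beta_{b,-1}=0$ for a cosymmetry. So $s=0$.

The polynomials $\varpi(\kappa,\omega)$ are distinct for distinct $\omega$. Hence in all cases the principal part preserves modes.

Now suppose that the principal part vanishes, and let $T^{(d)}$ be the lowest non-zero component. Each of its symbols involves at least three waves and is annihilated by $\sum\varpi(p_i)$. The quadratic part of this sum is $\sum\gamma_i\kappa_i^2$, where $\gamma_i=(1+\omega_i)/(1-\omega_i)$. If it vanishes on the hyperplane $\sum\kappa_i=0$, then $\gamma_i+\gamma_j=0$ for all $i\ne j$, and so all $\gamma_i=0$. Therefore $N$ is even, and the only non-zero symbol $\tau$ of $T^{(d)}$ has all modes equal to $-1$.

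Evaluate the part of $L_KT=0$ of degree $d+1$ on $p_{ab}$ and $p_{b,-a}$, where $b\ne\pm a$, together with generic waves of mode $-1$. Take the output of mode $-1$. If $T$ is an operator, take $p_{b,-a}$ as its argument.

The frequencies add up to zero and no denominator vanishes, so $T^{(d+1)}$ drops out. Neither of the two special waves has mode $-1$. Hence the only surviving term is the one in which they combine to $p_{a,-a}$ before entering $T^{(d)}$. Up to sign, this term is $\tau$ times $B(p_{ab},p_{b,-a})$, or $\tau$ times $B(p_{-a,a},p_{ab})$ for Hamiltonian type.

Both factors are generically non-zero by (19), and the first component $2(a-a^{-1})$ of $p_{a,-a}$ is arbitrary. Hence $\tau=0$, a contradiction. ∎

Write $\tau_{ab}(T)$ for the symbol of the principal part of $T$ at $p_{ab}$.

**Lemma 4.** *We have*

$$
\tau_{ab}(\Re)=a^N+a^{-N},\qquad \tau_{ab}(\mathcal H)=\frac{a^N-a^{-N}}{\beta_{ab}},\qquad \tau_{ab}(\mathcal I)=\beta_{ab}(a^N-a^{-N}),
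$$

$$
\tau_{ab}(K_k)=(a^k-a^{-k})-(b^k-b^{-k}),\qquad \tau_{ab}(\xi_k)=\beta_{ab}\big((a^k+a^{-k})-(b^k+b^{-k})\big).
$$

*In particular, the $K_k$ are linearly independent, and so are the $\xi_k$.*

**Proof.** Put $\mu=\lambda\Delta$ and $q=\operatorname{diag}(\omega^n)$, so that $\mu q=\omega q\mu$. At $u=0$ we have $U=\mu-\mu^{-1}$ and $A_k^\pm=\mu^k\mp\mu^{-k}$.

Apply the evaluation $q\,g(\mu)\mapsto g(a)$ to the component of mode $\omega=b/a$. Right multiplication by $\mu$ becomes multiplication by $a$, and left multiplication becomes multiplication by $b$. So on the wave $p_{ab}$, the operators $\nabla,\iota_+,\iota_-$ become $0,\beta_{ab},1$.

The first three formulas now follow from (11). The other two follow from the linearisation of (6) at $u=0$, which reads $\iota_\pm D_{K_k^\pm}\equiv[\iota_+,A_k^\pm]$.

For independence, note that a non-zero combination of the functions $a^k\mp a^{-k}$ with $N\nmid k$ is not a function of $a^N$. ∎

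**Proof of Theorem 4.** Let $\epsilon$ be a primitive $N$-th root of unity.

(1) The listed operators are invariant and weakly nonlocal by Theorems 1 and 2. Conversely, let $T$ be such an operator. Put $t_{ab}=\beta_{ab}^e\tau_{ab}(T)$, where $e=0,1,-1$ for recursion, Hamiltonian and symplectic type respectively.

Evaluate the degree one part of $L_KT=0$ with $u$ equal to $p_{ab}$, argument $p_{bc}$ and output $p_{ac}$. By resonance, $T^{(1)}$ drops out. Using (3) and (19) and dividing by $2\beta_{ab}$, we get in the three cases

$$
\tau_{ac}=\tau_{bc},\qquad \beta_{ac}\tau_{ac}=\beta_{bc}\tau_{bc},\qquad \beta_{bc}\tau_{ac}=\beta_{ac}\tau_{bc}.
$$

In each case $t_{ac}=t_{bc}$. Together with (20), this gives

$$
t_{ac}=g(c),\qquad g(c)=(-1)^eg(1/a) \tag{21}
$$

for a rational function $g$.

Since $N\ge3$, we may take both $a=\epsilon c$ and $a=\epsilon^2c$. It follows that $g(\epsilon c)=g(c)$, and then that $g(1/c)=(-1)^eg(c)$.

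The symbol of $T^{(0)}$ lies in $\kappa^{-1}\mathbb C[\kappa]$, so a pole $c\in\mathbb C^*$ of $g$ must satisfy $ac=\pm1$. This cannot hold for both choices of $a$, because $\epsilon\ne\pm1$. Thus $g$ is a Laurent polynomial in $c^N$. For some polynomial $f$,

$$
g=f(c^N+c^{-N})\quad(e=0),\qquad g=(c^N-c^{-N})\,f(c^N+c^{-N})\quad(e=\pm1).
$$

By Lemma 4, $T$ has the same principal part as $f(\Re)$, $f(\Re)\mathcal H$ or $\mathcal If(\Re)$. By Lemma 3, it equals that operator.

(2) Put $t_{ab}=\tau_{ab}$ for a symmetry and $t_{ab}=\tau_{ab}/\beta_{ab}$ for a cosymmetry. Evaluate the degree two part of $L_KT=0$ on $p_{ab}$ and $p_{bc}$, with output $p_{ac}$. We get, respectively,

$$
\beta_{ab}\beta_{bc}(\tau_{ac}-\tau_{ab}-\tau_{bc})=0,\qquad
\beta_{ab}\beta_{bc}\tau_{ac}+\beta_{ca}\beta_{ab}\tau_{bc}+\beta_{bc}\beta_{ca}\tau_{ab}=0 .
$$

In both cases $t_{ac}=t_{ab}+t_{bc}$. Interchanging $a$ and $b$ shows that $t_{ba}=-t_{ab}$.

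The function $t_{ab}$ can have a pole in $\mathbb C^*$ only where $ab=1$. There $ac\neq1$ and $bc\ne1$, so $t_{ab}=t_{ac}-t_{bc}$ is regular. Hence

$$
g(a)=\frac1N\sum_{j=1}^{N-1}t_{a,\epsilon^ja}
$$

is a Laurent polynomial, and $t_{ab}=g(a)-g(b)$.

By (20), $g(1/a)=-g(a)$ for a symmetry and $g(1/a)=g(a)$ for a cosymmetry. Powers divisible by $N$ cancel in $g(a)-g(b)$. By Lemma 4, a finite combination of the $K_k$, or of the $\xi_k$, has the same principal part as $T$. By Lemma 3, it equals $T$.

Finally, the variational derivative of a conserved density is a cosymmetry, and the kernel of $\delta$ is $\mathbb C+\operatorname{Im}D$. ∎

**Corollary 1.** *System (1) has no non-zero local Hamiltonian or symplectic operator. Every product of a weakly nonlocal Hamiltonian operator and a weakly nonlocal symplectic operator of (1) is a polynomial in $\Re$ divisible by $\Re^2-4$. In particular, it is never a power of $\Re$.*

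**Proof.** Let $f\neq0$ have degree $n$. By (13) and (9), the tail of $f(\Re)\mathcal H$ has the form $\sum K_k\otimes D^{-1}\eta_k$. For $k=(n+1)N-1$, (7) shows that $\eta_k$ is a non-zero multiple of $K_1$. The $K_k$ are linearly independent over $\mathbb C$, so the tail is non-zero by the usual Wronskian argument.

The same applies to $\mathcal If(\Re)$, with $\xi$ in place of $K$. The rest follows from Theorem 4 and (12), since $\Re$ satisfies no polynomial equation. ∎

**Example 1.** Let $N=3$, and denote the invariant operators of [4] by $\Re_W,\mathcal H_W,\mathcal I_W$. They have orders $3,2,4$. By Theorem 4, in the variable $u$ the first is a polynomial of degree one in $\Re$, and the other two are multiples of $\mathcal H$ and $\mathcal I$. By Theorem 2, $\Re_W\mathcal H_W$ is Hamiltonian and compatible with $\mathcal H_W$. This is Wang's conjecture.

At $\phi=0$, the formulas printed in [4] become

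$$
\Re_W=\frac{D^3+9D}{3}\begin{pmatrix}1&2\\-2&-1\end{pmatrix},\qquad \mathcal H_W=3(D^2+3)\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \mathcal I_W=(D^2+12)\,\mathcal H_W .
$$

Comparison with Theorem 1 and Lemma 4 gives $\Re_W=3\Re$ and

$$
\mathcal H_W\mathcal I_W=27(\Re_W^2-36).
$$

The identity $\mathcal H_W\mathcal I_W=27\Re_W^2$ in [4] therefore omits the constant $-972$, as multiplying the matrices above confirms. The compatibility deduced from it there is unaffected.

### 5.2 Case II: the infinite chain

For $n\in\mathbb Z$, the chain is equation (2) without $\pi$. Following the idea of quasi-local polynomials [17], we call a formal series $T=\sum_{d\ge0}T^{(d)}$ a *quasi-local operator* if each $T^{(d)}$ is a finite sum of expressions of the following kind. They are built from $d$ copies of $u$ and one copy of the argument, by taking products and applying rational functions of $D$ and $S$ with constant coefficients.

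Two such series are identified if their symbols agree. The modes $\omega$ are now independent variables. The class contains all weakly nonlocal difference-differential operators with coefficients analytic at zero in $\phi$ and $\theta$. It also allows $D^{-1}$ and $(1-S)^{-1}$ to be nested to any depth.

**Theorem 5.** *The infinite chain has no non-zero invariant quasi-local operator of Hamiltonian or symplectic type. Its invariant quasi-local operators of recursion type are the constants.*

**Proof.** Identities (19) and (20) hold for independent $a,b,c$. The denominator of the symbol of $T^{(1)}$ is a product of polynomials, each depending on only one of $p_1$, $p_2$ and $p_1+p_2$. The map $(a,b)\mapsto p_{ab}$ has dense image. So this denominator does not vanish identically for $p_1=p_{ab}$ and $p_2=p_{bc}$.

The derivation of (21) therefore applies, now with $a$ and $c$ independent. Hence $g$ is constant, and $g=0$ if $e=\pm1$. After subtracting a constant in the recursion case, we have $T^{(0)}=0$.

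Suppose $T^{(d)}$ is the lowest non-zero component. Its symbol involves at least three waves and is annihilated by $\sum\varpi(p_i)$. As in Lemma 3, this sum is non-zero when the modes are not all $-1$. So it is a non-zero rational function, and $T^{(d)}=0$, a contradiction. ∎

The absence of recursion operators is a known feature of $2+1$ dimensions, due to Zakharov and Konopelchenko [18]. The new point is that there is not even one Hamiltonian operator in this class.

## 6 Discussion

The factorisation observed in [4] comes from the reduction group. The operator $\Re$ represents the invariant $w$, while $\mathcal H$ and $\mathcal I$ both represent the anti-invariant $y$. Identity (12) is the relation $y^2=w^2-4$.

The same sign change explains Theorem 5. The resonance conditions force the principal symbol of a Hamiltonian operator to contain the factor $1/\beta$, where

$$
\beta^2=\kappa^2-4(\omega-2+\omega^{-1}).
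$$

For period $N$, the factor $a^N-a^{-N}$ removes this square root, at the cost of order $N-1$. On the infinite chain no such factor exists. In the Kadomtsev–Petviashvili limit, $\omega=e^{h\nu}$ and $\kappa=O(h^2)$, so $\beta^2$ becomes the square $-4h^2\nu^2$ to leading order. This agrees with that equation being Hamiltonian.

Theorems 4 and 5 do not cover coefficients that are singular at $u=0$ or depend explicitly on the independent variables. Theorem 5 also leaves open whether the infinite chain has a bilocal structure of the kind found by Santini and Fokas [19].

## Appendix

**Lemma 5.** *For every $\lambda\in\mathbb C^*$, the operator $\Omega=\iota_+^\star\nabla^{-1}\iota_+$ is symplectic.*

**Proof.** For a dependent variable $W\in\mathfrak{sl}_N$, the operator $D+\operatorname{ad}W$ is Hamiltonian: it defines the Lie–Poisson bracket of the affine algebra [16].

The map $\iota_+$ is injective at $u=0$, because the $(n,n+1)$ entry of $\iota_+q$ is then $\lambda(q_n-q_{n+1})$. Let $\eta$ range over a fixed complement of its image. Then $W=U(u)+\eta$ defines analytic coordinates $(u,\eta)$ near $U(0)$.

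Let $C$ be the Jacobian of this point transformation. In the new coordinates the Hamiltonian operator is $C^{-1}(D+\operatorname{ad}W)(C^\star)^{-1}$. By (B), its inverse

$$
J=C^\star(D+\operatorname{ad}W)^{-1}C
$$

is symplectic. The coefficients of $J$ are analytic in $u$, $\eta$ and their derivatives.

When all three indices in (4) refer to $u$, that identity involves only the $(u,u)$ block of $J$ and its partial derivatives in the $u_{i,n}$. It therefore remains true after $\eta$ and its derivatives are set to zero. The block then becomes $\Omega$, which is rational and anti-symmetric. ∎
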